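# Quantum correlation functions are classical to second order in the commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a classical stochastic process can reproduce the symmetric correlation functions of a quantum process. Anastopoulos constructed such a process from the closed-time-path (CTP) generating functional, with a heuristic error estimate. We show that every construction that is linear in the state and yields probabilities, as coarse-grained histories do, has an error of first order in the unequal-time commutators. We then prove that every state admits a classical process with an error of second order, and that this is optimal. Its two-point function is exactly the real part of the quantum one. We assume only bounds on nested commutators of bounded observables. The constants are polynomial in the number of times, so the result extends to continuous time with a logarithmic loss. For macroscopic observables of $N$ interacting spins, in any state, the error is $N^{-2}$ instead of $N^{-1}$.

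## 1. Classical and quantum correlations

### 1.1 Introduction

Macroscopic variables are routinely modelled by stochastic processes, although they are operators that fail to commute at different times. The same substitution is made when a quantum system serves as a random source for a detector or for the spacetime metric. How good can such a model be?

Anastopoulos [1] gave a general construction. He took the diagonal elements of the decoherence functional on histories smeared over a width $\sigma$, and expressed their Fourier transform through the CTP functional of Schwinger and Keldysh [2]. He estimated the error heuristically as $c_1(l_{mic}/\sigma)^2+c_2(\sigma/L_{mac})^2$, where $l_{mic}$ and $L_{mac}$ are the microscopic and macroscopic scales. For Gaussian systems he found that the classical two-point function is the real part of the quantum one, plus a term depending on $\sigma$.

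Later work has clarified the objects involved. The symmetric CTP functional generates a quasi-probability, from which measured distributions follow by adding imprecision and back-action [3,4]. Conditions for replacing a quantum process by classical noise were given in [5]. Classical behaviour under coarse-grained measurement was studied in [6,7], and joint measurements of almost commuting observables in [8,9]. We shall see that no measurement can be accurate beyond first order in the commutator.

Second-order results are known for canonical variables. The closest is the Fefferman–Phong inequality [10,11], which bounds the Weyl quantisation of a non-negative function below by $-C\hbar^2$. By duality, a Wigner function is then within $O(\hbar^2)$ of a probability measure on smooth test functions. Those proofs use the exact canonical commutation relations and an induction on the dimension. The dimension-independent inequality of [12] is of first order, and the second-order density of [13] need not be positive. The Heisenberg operators of an interacting system, however, obey no closed commutation relations, and a process involves arbitrarily many of them.

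In this paper we obtain second-order accuracy for general processes. The main step is an inequality of Fefferman–Phong type for arbitrary almost commuting operators, with a constant polynomial in their number. The plan of writing a positive function as a sum of squares comes from [10], and the regularity needed in that decomposition was identified in [11]. We give a direct construction that avoids the induction, and we replace the symbol calculus by an expansion around commuting pointer variables.

### 1.2 Classical processes

A classical process at $n$ times is a random vector $X\in\mathbf R^n$, with generating functional

$$Z^{cl}[J]=\mathbf E\,e^{iJ\cdot X}. \tag{1.1}$$

By Bochner's theorem, these functionals are exactly the positive-definite functions that equal $1$ at the origin and are continuous there.

### 1.3 Quantum processes

Let $A_1,\dots,A_n$ be bounded self-adjoint Heisenberg operators on a Hilbert space $\mathcal H$, at times $t_1\le\dots\le t_n$. They need not represent the same observable. In the state $\hat\rho$, the CTP functional is

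$$Z[J_+,J_-]=\mathrm{Tr}\big(C_{J_-}^\dagger\,\hat\rho\,C_{J_+}\big),\qquad C_J=e^{iJ_1A_1}\cdots e^{iJ_nA_n}. \tag{1.2}$$

The counterpart of (1.1) is

$$Z[J]:=Z[J/2,-J/2], \tag{1.3}$$

which generates the expectation values of nested anticommutators. In general it is not positive-definite. Our problem is to find how close it is to a functional that is.

## 2. Almost commuting processes

### 2.1 The microscopic scale

We say that a process has *scale* $(\ell,\delta)$, with $\ell>0$ and $0\le\delta\le1$, if

$$\|[A_j,A_k]\|\le\ell^2,\qquad \big\|[A_{j_1},[A_{j_2},\dots[A_{j_{m-1}},A_{j_m}]\dots]]\big\|\le\delta\,\ell^m\quad(m=3,4,5). \tag{2.1}$$

The length $\ell$ plays the role of $l_{mic}$, and $\delta$ measures how far the commutators are from being c-numbers. We use macroscopic units, so that the sources of interest have $|J|\le1$. When each commutator costs a factor $\hbar$, we have $\ell^2\sim\hbar$ and $\delta\sim\hbar^{1/2}$.

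Throughout, $K$ denotes a constant bounded by a fixed polynomial in $n$, which may change from line to line. It does not depend on $\mathcal H$, on the state, or on the norms of the $A_j$. We write $O(\kappa)$ for a quantity of norm at most $K\kappa$. Vectors and tensors carry Euclidean norms, and $\|J\|_1=\sum_j|J_j|$.

### 2.2 Relation between the orderings

Write $A(J)=\sum_jJ_jA_j$ and $W[J]=\mathrm{Tr}\,\hat\rho\,e^{iA(J)}$. For self-adjoint $P,Q$ one has [14]

$$\|e^{iP/2}e^{iQ}e^{iP/2}-e^{i(P+Q)}\|\le\tfrac1{12}\|[Q,[Q,P]]\|+\tfrac1{24}\|[P,[P,Q]]\|.$$

Applying this with $P=J_kA_k$ and $Q=\sum_{j>k}J_jA_j$, and summing over $k$, gives

$$|Z[J]-W[J]|\le\tfrac18\,\delta\ell^3\|J\|_1^3. \tag{2.2}$$

We may therefore work with $W$.

### 2.3 What a measurement can achieve

The probabilities of coarse-grained histories are linear in $\hat\rho$. This alone limits their accuracy, by an argument of the type used by Janssens [15].

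**Proposition 1.** *Suppose that $\hat\rho\mapsto Z^{cl}$ is affine. Suppose also that $|Z^{cl}[J]-Z[J]|\le\Delta$ in every state when $J$ is the $j$-th or the $k$-th unit vector. Then*

$$16\Delta\ge\|[e^{iA_j},e^{iA_k}]\|\ge\|[A_j,A_k]\|-2\delta\ell^3-\ell^4. \tag{2.3}$$

*Proof.* An affine assignment of probabilities is a positive-operator-valued measure. By Naimark's theorem, the two values of $Z^{cl}$ are the expectations of $\Phi=V^\dagger uV$ and $\Phi'=V^\dagger u'V$, where $V$ is an isometry and $u,u'$ are commuting unitaries.

The hypothesis gives $\|\Phi-e^{iA_j}\|\le2\Delta$. Hence $\|(1-VV^\dagger)uV\|^2=\|1-\Phi^\dagger\Phi\|\le4\Delta$, and the same bound holds for $u^\dagger$, $u'$ and $u'^\dagger$. Both $\Phi\Phi'$ and $\Phi'\Phi$ thus lie within $4\Delta$ of $V^\dagger uu'V$. This proves the first inequality.

For the second, write

$$[e^{iA_j},e^{iA_k}]=-\int_0^1\!\!\int_0^1e^{isA_j}e^{is'A_k}[A_j,A_k]\,e^{i(1-s')A_k}e^{i(1-s)A_j}\,ds\,ds'.$$

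Moving the commutator to the left costs at most $2\delta\ell^3$. The remaining unitary is within $\ell^2$ of $e^{iA_j}e^{iA_k}$. ∎

The proposition applies to the functional (3.7) of [1]. The final formula (3.9) of [1] removes a Gaussian factor, after which positivity is no longer guaranteed. Whenever that formula does define a probability for all states, (2.3) applies to it too.

## 3. From quantum to classical

### 3.1 The classical limit

**Theorem 1.** *For every process of scale $(\ell,\delta)$ and every state, there is a classical process such that, for all $J\in\mathbf R^n$,*

$$|Z^{cl}[J]-Z[J]|\le K\big(\ell^4|J|^4+\delta\ell^3|J|^3\big). \tag{3.1}$$

*The same bound holds with $W$ in place of $Z$. Moreover,*

$$\mathbf E\,X_j=\mathrm{Tr}\,\hat\rho A_j,\qquad \mathbf E\,X_jX_k=\mathrm{Re}\,\mathrm{Tr}\,\hat\rho A_jA_k. \tag{3.2}$$

Until the end of Section 3.5 we rescale so that $\ell=1$, and we put $e(J)=|J|^4+\delta|J|^3$. A *test function* is a real finite sum $f(y)=\sum_Jc_Je^{iJ\cdot y}$ with all $|J|\le1$. We set $W(f)=\sum_Jc_JW[J]$. The theorem follows from an inequality.

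**Proposition 2.** *If a test function satisfies $f\ge0$, then $W(f)\ge-K\sum_J|c_J|\,e(J)$.*

*Deduction of Theorem 1.* Let $\mathcal P$ be the set of positive-definite functions $\phi$ with $\phi(0)=1$, continuous or not. It is convex, and compact under pointwise convergence.

Fix a finite set of sources with $0<|J|\le1$. Suppose that no $\phi\in\mathcal P$ satisfies $|\phi(J)-W[J]|\le Ke(J)$ on this set. A separating hyperplane then gives coefficients, with $c_{-J}=\bar c_J$, such that

$$\sum_Jc_J\phi(J)\ge0\ \text{ for all }\phi\in\mathcal P,\qquad W(f)+K\sum_J|c_J|e(J)<0.$$

Taking $\phi(J)=e^{iJ\cdot y}$ shows that $f\ge0$, which contradicts Proposition 2.

By compactness, a single $\phi\in\mathcal P$ works for all $|J|\le1$. For $|J|>1$ the bound is trivial once $K\ge2$. This $\phi$ is continuous at $0$, so it is a classical generating functional, and (2.2) gives (3.1). Finally, $Z^{cl}-W$ vanishes to third order at $0$. The second moments of $X$ are therefore finite, and they satisfy (3.2). ∎

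We now prove Proposition 2. By linearity we may take a pure state $\psi$. We normalise $f$ so that $\sum|c_J||J|^4=1$, and we put $M=\sum|c_J||J|^3$. Thus $|f^{(4)}|\le1$ and $|f'''|\le M$. After adding a constant, we may assume that $f\ge1$. The aim is to show that

$$W(f)\ge-K(1+\delta M). \tag{3.3}$$

### 3.2 Expansion around commuting pointers

We use a joint measurement of Arthurs–Kelly type [16] as a device in the proof. On $L^2(\mathbf R^n,dR;\mathcal H)$, define

$$Y_j=-i\partial_j,\qquad U=e^{iA(R)},\qquad \hat A_j=UA_jU^\dagger,\qquad D_j=\hat A_j-Y_j,\qquad \Psi=\gamma(R)\,U\psi .$$

Here $\partial_j=\partial/\partial R_j$, and $\gamma$ is a product of $n$ copies of a fixed normalised smooth function supported in $(-1,1)$. The pointers $Y_j$ commute with one another. The $D_j$ are the noise operators of the measurement [17].

Put $\Omega_{ij}=i[A_i,A_j]$, $\Omega_{Rj}=\sum_iR_i\Omega_{ij}$ and $\alpha_s(X)=e^{-isA(R)}Xe^{isA(R)}$. Duhamel's formula gives

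$$U^\dagger Y_jU=Y_j+A_j+\beta_j,\qquad U^\dagger D_jU=-Y_j-\beta_j,\qquad \beta_j=\int_0^1(\alpha_sA_j-A_j)\,ds. \tag{3.4}$$

For an operator-valued function $X(R)$, write $X\in O_m(\kappa)$ if $X$, and everything obtained from it by at most $m$ of the operations $\partial_j$ and $[A_j,\cdot]$, is $O(\kappa)$ on the cube $[-2,2]^n$.

**Lemma 1.** *We have $\beta_j\in O_3(1)$ and $[A_k,\beta_j]\in O_1(\delta)$. Nested commutators of the $Y_j$ and $\hat A_j$ with two, three and four entries are multiplication operators. On the cube they are $O(1)$, $O(\delta)$ and $O(1)$ respectively.*

*Proof.* By (2.1), $\Omega_{ij}\in O_3(1)$ and $[A_k,\Omega_{ij}]\in O_2(\delta)$. We use the identities

$$\alpha_sA_j=A_j-\int_0^s\alpha_{s'}\Omega_{Rj}\,ds',\qquad [A_j,\alpha_sX]=\alpha_s[\alpha_{-s}A_j,X],$$

$$\partial_j\alpha_sX=\alpha_s\Big(\partial_jX-i\int_0^s[\alpha_{-s'}A_j,X]\,ds'\Big).$$

By induction on $m$, they show that $\alpha_s$ preserves $O_m(\kappa)$ for $m\le3$ and $|s|\le1$. Hence $\beta_j\in O_3(1)$. Since $\alpha_s\Omega_{ij}-\Omega_{ij}=-i\int_0^s\alpha_{s'}[A(R),\Omega_{ij}]\,ds'$, we also have $\beta_j+\frac12\Omega_{Rj}\in O_2(\delta)$. This gives $[A_k,\beta_j]\in O_1(\delta)$.

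After conjugation by $U$, a non-zero commutator with two entries is $\pm i\Omega_{jk}+O_1(\delta)$, and it lies in $O_2(1)$. Each further entry acts through $\partial_j$, $[A_j,\cdot]$ and $[\beta_j,\cdot]$. The stated bounds follow, because $[\Omega_{ij},\Omega_{kl}]=O(\delta)$ by the Jacobi identity. ∎

In particular, a product of at most three $D$'s applied to $\Psi$ has norm $O(1)$. For a real function $F$ we write

$$\langle F\rangle_{u|vw}=\mathrm{Re}\,\langle D_u\Psi,F(Y)D_vD_w\Psi\rangle ,$$

and similarly for other strings of indices, which may be empty. Subscripts on $f$ denote derivatives, and repeated indices are summed. We claim that

$$W(f)=\langle f\rangle+\langle f_u\rangle_{|u}+\tfrac12\langle f_{uv}\rangle_{|uv}+\tfrac16\langle f_{uvw}\rangle_{|uvw}+O(1+\delta M). \tag{3.5}$$

To prove this, define $Y(J)$, $D(J)$, $\hat A(J)$ and $\beta(J)$ in the same way as $A(J)$. The $k$-th derivative in $t$ of $e^{-itY(J)}\gamma Ue^{itA(J)}\psi$ is $i^ke^{-itY(J)}Um_ke^{itA(J)}\psi$, where

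$$m_0=\gamma,\qquad m_{k+1}=-\big(Y(J)+\beta(J)\big)m_k-[A(J),m_k].$$

The function $m_4$ contains at most three operations on $\beta$, so its $L^2$ norm is $O(|J|^4)$. Taylor's formula therefore gives

$$W[J]=\sum_{k=0}^3\frac{i^k}{k!}\langle\Psi,e^{iY(J)}Um_k\psi\rangle+O(|J|^4).$$

Without its last term, the recursion would give $Um_k\psi=D(J)^k\Psi$. Since $[A_k,\beta_j]\in O_1(\delta)$, restoring that term gives

$$Um_2\psi=D(J)^2\Psi+X_J\Psi,\qquad Um_3\psi=D(J)^3\Psi+O(\delta|J|^3),$$

where $X_J=[\hat A(J),Y(J)]$.

Now multiply by $c_J$, sum, and take the real part. Since $X_J=X_{-J}$ is anti-Hermitian, its contribution is

$$-\tfrac14\sum_Jc_J\langle\Psi,[e^{iY(J)},X_J]\Psi\rangle .$$

The operator $e^{iY(J)}$ translates $R$ by $J$, and $\nabla X_J=O(\delta|J|^2)$ by Lemma 1. This contribution is therefore $O(\delta M)$, which proves (3.5).

### 3.3 Reordering the noise operators

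Let $G_s$ be the centred Gaussian density of variance $s$ on $\mathbf R^n$. We call $F$ *smoothed* if $F=F_0*G_1$ with $F_0$ real, bounded and Lipschitz, and we then put $|F|_k=\sup|\nabla^kF_0|$. All derivatives of $f$ are smoothed, since $F_0$ is obtained by multiplying each Fourier coefficient by $e^{|J|^2/2}<2$.

We first need a commutator estimate of Calderón type [18] with a controlled constant.

**Lemma 2.** *Let $X(R)$ be bounded and smooth, with $x_k=\sup\|\nabla^kX\|<\infty$ for $k=1,2$. For smoothed $F$,*

$$\|[X,F(Y)]\|\le K|F|_1(x_1+x_2).$$

*Proof.* Define an isometry $S$ by $(S\Phi)(z)=G_s(z-Y)^{1/2}\Phi$. Define $S_j$ in the same way, with $G_s(z-y)^{1/2}$ replaced by its $y_j$-derivative. For bounded $g$, acting by multiplication in $z$,

$$(g*G_s)(Y)=S^\dagger gS,\qquad \partial_j(g*G_s)(Y)=S_j^\dagger gS+S^\dagger gS_j .$$

After a Fourier transform in $z$, the maps $S$ and $S_j$ become $w(\theta)e^{-i\theta\cdot Y}$ and $-i\theta_jw(\theta)e^{-i\theta\cdot Y}$, where $w^2=G_{1/(4s)}$. In particular $\|S_j\|\le s^{-1/2}$.

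Expanding $X(R)-X(R-\theta)$ about either point gives

$$[X,S]=i(\partial_jX)S_j+O(x_2/s)=iS_j(\partial_jX)+O(x_2/s).$$

Similarly $[\partial_jX,S]=O(x_2s^{-1/2})$. It follows that the remainder $\mathcal E(F)=[X,F(Y)]-i(\partial_jX)\,\partial_jF(Y)$ satisfies

$$\|\mathcal E(g*G_s)\|\le Kx_2\,s^{-1}\sup|g| .$$

By the heat equation,

$$F=F_0*G_{s_0}-\tfrac12\int_1^{s_0}g_s*G_{s/2}\,ds,\qquad g_s=\partial_jF_0*\partial_jG_{s/2}=O(|F|_1s^{-1/2}).$$

Letting $s_0\to\infty$ gives $\|\mathcal E(F)\|\le Kx_2|F|_1\int_1^\infty s^{-3/2}ds$, and the lemma follows. ∎

Write $\hat A_u=A_u+\Omega_{Ru}+E_u(R)$. The remainder $E_u$ vanishes to second order at $R=0$. By Lemma 1, it and its first two derivatives are $O(\delta)$ on the cube.

Let $\chi$ be a product cutoff, equal to $1$ on $[-1,1]^n$ and supported in the cube. We replace $E_u$ by $\chi E_u$ in the definition of $D_u$. This changes none of the vectors $D_u\cdots D_w\Psi$. Lemma 2 now gives the operator estimate

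$$[D_u,F(Y)]=i\Omega_{ju}\,\partial_jF(Y)+O(\delta|F|_1). \tag{3.6}$$

**Lemma 3.** *For smoothed $F$, and any permutation $(u',v',w')$ of $(u,v,w)$,*

$$\tfrac12\big(\langle F\rangle_{|uv}+\langle F\rangle_{|vu}\big)=\langle F\rangle_{u|v}+O(|F|_2+\delta|F|_1), \tag{3.7}$$

$$\langle F\rangle_{u|vw}=\langle F\rangle_{|u'v'w'}+O(|F|_1+\delta|F|_0). \tag{3.8}$$

*If $F\ge1$ and $|F|_1\le K$, then also*

$$\|F(Y)D_u\Psi\|^2\le K\|F(Y)^2\Psi\|. \tag{3.9}$$

*Proof.* The difference of the main terms in (3.7) is the expectation in $\Psi$ of

$$\tfrac14\big([D_u,[D_v,F]]+[D_v,[D_u,F]]\big).$$

Insert (3.6) for the inner commutator. Its error term contributes $O(\delta|F|_1)$, since $\|D_u\Psi\|\le K$. In its main term, $[D_u,\partial_jF]=O(|F|_2)$, while $[D_u,\Omega_{jv}]=O(\delta)$ on the support of $\Psi$. This proves (3.7).

By (3.6), $\langle F\rangle_{u|vw}=\langle F\rangle_{|uvw}+O(|F|_1)$. Interchanging two adjacent indices produces $\mathrm{Re}\langle\Psi,FD\Gamma\Psi\rangle$ or $\mathrm{Re}\langle\Psi,F\Gamma D\Psi\rangle$. Here $D$ is one of the noise operators, and $\Gamma$ is $\chi$ times the commutator of the other two, taken before the cutoff. The operator $\Gamma$ is anti-Hermitian. By Lemma 1, its first two derivatives are $O(1)$, and $[D,\Gamma]\Psi=O(\delta)$. The two expressions therefore agree up to $O(\delta|F|_0)$, and

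$$2\,\mathrm{Re}\langle\Psi,FD\Gamma\Psi\rangle=\big\langle\Psi,\big(F[D,\Gamma]-[\Gamma,F]D-\Gamma[D,F]\big)\Psi\big\rangle=O(\delta|F|_0+|F|_1).$$

This proves (3.8).

Finally, let $\xi=\|FD_u\Psi\|$. The identity

$$D_uF^2D_u=F^2D_u^2+F[D_u,F]D_u+[D_u,F]FD_u$$

(with no sum over $u$) gives $\xi^2\le K(\|F^2\Psi\|+\|F\Psi\|+\xi)$. Since $F\ge1$, this implies (3.9). ∎

### 3.4 Positive functions as quadratic forms

We now use the positivity of $f$. This subsection involves no operators.

Let $B_{vw}(y)$ and $T_{uvw}(y)$ be tensors that are symmetric in $v,w$. For a number $a$, a vector $h$ and a matrix $H$, define

$$Q_y(a,h,H)=fa^2+af_uh_u+\big(\tfrac12f_{uv}-B_{uv}\big)h_uh_v+aB_{vw}H_{vw}+T_{uvw}h_uH_{vw}.$$

Suppose that the full symmetrisation of $T$ is $\mathrm{Sym}\,T=f'''/6$. Then $Q_y(1,h,h\otimes h)$ is the cubic Taylor polynomial of $f$ at $y$, whatever $B$ and the rest of $T$ may be. We use this freedom to make $Q_y$ nearly positive when $a$, $h$ and $H$ are independent.

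**Lemma 4.** *There are a bounded function $r(y)\ge1$ with Lipschitz constant at most $K$, and smoothed fields $B$ and $T$, such that*

$$\mathrm{Sym}\,T=f'''/6,\qquad |B|_2+|T|_1\le K,\qquad |B|_1+|T|_0\le KM,$$

*and*

$$Q_y(a,h,H)\ge\tfrac14r^4a^2-Kr^2|h|^2-K|H|^2. \tag{3.10}$$

*Proof.* **Step 1: a single point.** With a constant $\lambda\ge4$ to be fixed below, let

$$r(z)^4=\min_x\big(f(x)+\lambda^4|x-z|^4\big).$$

The function $r$ is bounded, at least $1$, and $\lambda$-Lipschitz. Choose a minimiser $x=x(z)$ measurably, and put $d=z-x$. Since $f'(x)=4\lambda^4|d|^2d$, we have

$$f(x)\le r^4,\qquad |d|\le r/\lambda,\qquad |f'(x)|\le4\lambda r^3,\qquad f(x)+f'(x)d\ge r^4. \tag{3.11}$$

Expanding $f(x+k)+f(x-k)\ge0$ at $|k|=r$ gives $f''(x)\ge-3r^2$. Hence

$$\Lambda:=f''(x)+4r^2\ge r^2 .$$

We abbreviate $\Lambda(k,k)$ to $\Lambda(k)$.

Let $\varphi(k)=f'(x)k+\frac16f'''(x)(k,k,k)$. The inequalities $f(x\pm k)\ge0$ give

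$$|\varphi(k)|\le r^4+\tfrac12\Lambda(k)+\tfrac1{24}|k|^4 .$$

Also $f'''(x)(k,k,k)=\varphi(2k)-2\varphi(k)$. In each direction, choose the length of $k$ so that $|k|^4=\Lambda(k)$, which forces $|k|\ge r$. By homogeneity we obtain, for all $k$,

$$|f'''(x)(k,k,k)|\le7\Lambda(k)^{1/2}|k|^2. \tag{3.12}$$

Let $\Lambda_i$ act on the $i$-th index of a three-index tensor, and set

$$L=\Lambda_1+\Lambda_2+\Lambda_3,\qquad w=L^{-1}f'''(x),\qquad T_z=\tfrac12\Lambda_1w .$$

The tensor $w$ is symmetric, so $\mathrm{Sym}\,T_z=f'''(x)/6$. Also $|T_z|\le M$.

Polarising (3.12) in an eigenbasis of $\Lambda$ bounds every entry of $L^{1/2}w$ by an absolute constant. Thus $|L^{1/2}w|\le K_0$, where $K_0$ is a constant multiple of $n^{3/2}$, independent of $\lambda$. Writing $T(k;H)=T_{uvw}k_uH_{vw}$, we conclude that

$$|T_z(k;H)|\le K_0\,\Lambda(k)^{1/2}|H|. \tag{3.13}$$

Define the affine function $B_z(y)=T_z(y-x;\cdot,\cdot)$. Put $k=ad+h$ and $\tilde H=a\,d\otimes d+d\otimes h+h\otimes d+H$, and consider

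$$\tilde Q=a^2f(x)+af'(x)k+\tfrac12f''(x)(k,k)+T_z(k;\tilde H).$$

Expand this using the identity

$$f'''(x)(p,q,q')=2\big[T_z(p;q,q')+T_z(q;p,q')+T_z(q';p,q)\big]. \tag{3.14}$$

The result is $Q_z$, with $B=B_z(z)$, $T=T_z$, and $f$ replaced by its cubic Taylor polynomial at $x$. Therefore

$$|Q_z-\tilde Q|\le|d|^4a^2+|d|^3|a||h|+|d|^2|h|^2 .$$

On the other hand, (3.11), (3.13) and completion of the square give

$$\tilde Q\ge r^4a^2-4\lambda r^3|a||h|-2r^2|k|^2-K_0^2|\tilde H|^2 .$$

The negative terms proportional to $a^2$ total at most $\big(4\lambda^{-2}+(3K_0^2+1)\lambda^{-4}\big)r^4a^2$. We fix $\lambda$ to be a large multiple of $n$, so that this is at most $r^4a^2/4$. The terms in $|a||h|$ cost at most $r^4a^2/4+Kr^2|h|^2$.

This proves (3.10) at $y=z$, with $\frac12$ in place of $\frac14$. Consequently, (3.10) survives any change of $B$ by $O(r^2)$ and of $T$ by $O(r)$.

**Step 2: two nearby points.** In this step, primes on $x,r,\Lambda,L$ refer to a second point $z'$. Suppose that $|z-z'|\le\min(r,r')/\lambda$. Then $r$ and $r'$ agree within a factor of $2$, and $v=x'-x$ satisfies $|v|\le r$. We claim that

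$$T_{z'}-T_z=O(r),\qquad B_{z'}(z)-B_z(z)=O(r^2). \tag{3.15}$$

Expand $f(x')\le16r^4$ about $x$. By (3.11) and (3.12), this gives $\Lambda(v)\le Kr^4+Kr^2\Lambda(v)^{1/2}$, so $\Lambda(v)\le Kr^4$. By (3.13), $T_z(v;\cdot,\cdot)=O(r^2)$. Since

$$B_{z'}(z)-B_z(z)=(T_{z'}-T_z)(z-x';\cdot,\cdot)-T_z(v;\cdot,\cdot),$$

the second claim in (3.15) follows from the first.

Let $\Xi=\Lambda'-\Lambda=f'''(x)(v,\cdot,\cdot)+O(r^2)$. Equations (3.13) and (3.14), together with $\Lambda\ge r^2$, show that

$$\Xi=\Lambda^{1/2}\Theta+\Theta^{\mathsf T}\Lambda^{1/2},\qquad \Theta=O(r).$$

Hence $\Lambda'\le K\Lambda$, and by symmetry $\Lambda\le K\Lambda'$. We may thus write $\Lambda^{1/2}\Theta=\Lambda'^{1/2}\Theta'$ with $\Theta'=O(r)$.

Put $\Pi=\Lambda_1'L'^{-1}$, so that $0\le\Pi\le1$. Using $f'''(x)=(L'-\Xi_1-\Xi_2-\Xi_3)w$, we find

$$2(T_{z'}-T_z)=\Pi\big(f'''(x')-f'''(x)\big)+(1-\Pi)\Xi_1w-\Pi(\Xi_2+\Xi_3)w .$$

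The first term is $O(r)$. So is the contribution of each $\Theta_i^{\mathsf T}\Lambda_i^{1/2}w$, because $|L^{1/2}w|\le K_0$.

For the terms $\Lambda_i'^{1/2}\Theta_i'w$, use the following inequalities between commuting positive operators:

$$(1-\Pi)\Lambda_1'^{1/2}\le(\Lambda_2'+\Lambda_3')^{1/2},\qquad \Pi\Lambda_i'^{1/2}\le\Lambda_1'^{1/2}\quad(i=2,3).$$

In each case the right-hand side acts on indices other than the one on which $\Theta_i'$ acts, so it commutes with $\Theta_i'$. These terms are therefore bounded by $Kr|L'^{1/2}w|\le Kr$. This proves (3.15).

**Step 3: patching.** We average the local data, as in Whitney's extension method [19]. Put $b=r/(4n\lambda)$, which has Lipschitz constant $1/(4n)$. Let $\kappa(y,z)$ be the function

$$\big(1-|y-z|^2/b(z)^2\big)_+^3 ,$$

normalised so that $\int\kappa\,dz=1$.

Before normalisation, this function of $z$ vanishes outside the ball of radius $b(y)/(1-\frac1{4n})$ about $y$. It is at least $(4n)^{-3}$ on the ball of radius $(1-\frac1{2n})b(y)$. The volumes of these balls differ by a factor of at most $3$. Hence

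$$\int|\nabla_y^m\kappa|\,dz\le Kr(y)^{-m}\qquad(m=1,2).$$

Moreover, Step 2 applies to $y$ and $z$ on the support of $\kappa$.

Define

$$T^0(y)=\int\kappa(y,z)\,T_z\,dz,\qquad B^0(y)=\int\kappa(y,z)\,B_z(y)\,dz .$$

To estimate these near a point $y$, subtract the constant $T_y$ and the affine function $B_y(\cdot)$ under the integrals. Then (3.15) gives

$$T^0(y)-T_y=O(r),\qquad B^0(y)-B_y(y)=O(r^2),\qquad \nabla T^0=O(1),\qquad \nabla^2B^0=O(1).$$

On the support of $\kappa$ we also have $|T_z|\le M$ and $B_z(y)=O(Mr)$. These give $|T^0|\le M$ and $\nabla B^0=O(M)$.

Finally, set $B=B^0*G_1$ and $T=T^0*G_1$, which changes each field by $O(1)$. Then add to $T$ the tensor $f'''/6-\mathrm{Sym}\,T$, which is $O(r)$. All these changes are within the tolerance found in Step 1. ∎

### 3.5 Positivity of the quantum functional

Pass to the spectral representation of $Y$, in which states are $\mathcal H$-valued functions of $y$. The inequality (3.10) remains valid for $\mathcal H$-valued arguments if products are read as real parts of inner products. To see this, expand in a real orthonormal basis.

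Insert

$$a=\Psi(y),\qquad h_u=(D_u\Psi)(y),\qquad H_{vw}=(D_vD_w\Psi)(y),$$

and integrate over $y$. The left-hand side becomes

$$\langle f\rangle+\langle f_u\rangle_{|u}+\big\langle\tfrac12f_{uv}-B_{uv}\big\rangle_{u|v}+\langle B_{vw}\rangle_{|vw}+\langle T_{uvw}\rangle_{u|vw}.$$

Up to $O(1+\delta M)$, three things now happen:

- The two terms in $B$ cancel, by (3.7).
- The term in $f_{uv}$ becomes $\frac12\langle f_{uv}\rangle_{|uv}$, also by (3.7).
- The last term becomes $\frac16\langle f_{uvw}\rangle_{|uvw}$, by (3.8).

By (3.5), the left-hand side therefore equals $W(f)+O(1+\delta M)$.

On the right-hand side, $\int|H|^2dy\le K$. The function $r*G_1$ agrees with $r$ within a factor $K$, so (3.9) gives $\int r^2|h|^2dy\le K\|r(Y)^2\Psi\|$. Thus

$$W(f)\ge\tfrac14\|r(Y)^2\Psi\|^2-K\|r(Y)^2\Psi\|-K(1+\delta M).$$

The first two terms together are at least $-K^2$. This proves (3.3), and with it Proposition 2 and Theorem 1. ∎

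### 3.6 Continuous time

Suppose that $A(t)$, $0\le t\le t_f$, satisfies (2.1) for all choices of times. Let $\tau_1,\dots,\tau_n$ be the Chebyshev points of the interval, and let $p_j$ be the Lagrange polynomials. Define the interpolation error

$$\varepsilon_n=\sup_t\Big\|A(t)-\sum_jp_j(t)A(\tau_j)\Big\| .$$

We use two standard facts [20]. First, $\sum_j|p_j(t)|\le1+\log n$. Second, if $\|\partial_t^mA\|\le C^{m+1}m!$ for all $m$, then $\varepsilon_n\le C'e^{-cn}$, with constants depending only on $C$ and $t_f$.

**Theorem 2.** *For each $n$ and each state there is one classical process $X(t)$, with smooth paths, such that for any number of times $t_k$ and any sources $J_k$,*

$$\Big|\mathbf E\,e^{i\sum_kJ_kX(t_k)}-Z[J]\Big|\le K\big(\ell^4\|J\|_1^4+\delta\ell^3\|J\|_1^3\big)+\varepsilon_n\|J\|_1. \tag{3.16}$$

*Here $K$ is polynomial in $n$ and independent of the number of times $t_k$.*

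*Proof.* Apply Theorem 1, in its form for $W$, to the operators $A(\tau_j)$. Put $X(t)=\sum_jp_j(t)X_j$. The induced sources $\tilde J_j=\sum_kJ_kp_j(t_k)$ satisfy $|\tilde J|\le(1+\log n)\|J\|_1$.

Replacing $A(t)$ by its interpolant changes $W[J]$ by at most $\varepsilon_n\|J\|_1$. The bound (2.2), which does not depend on the number of times, completes the proof. ∎

Under the derivative bounds above we may take $n\sim\log(1/\ell)$. The error for $\|J\|_1\le1$ is then $\ell^4+\delta\ell^3$ times a power of $\log(1/\ell)$.

## 4. Examples

The first two examples show that both terms in (3.1) are needed. In them $\ell$ is small, $c$ denotes a positive absolute constant, and

$$\Delta=\sup_{|J|\le1}|Z^{cl}[J]-Z[J]|$$

is the error of an arbitrary classical process. We define $Z(f)$ in the same way as $W(f)$.

### 4.1 A two-level system

Take $A_1=\frac\ell2\sigma_z$ and $A_2=\frac{\delta\ell}2(\sigma_x-1)$, in the state with $\sigma_x=1$. This process has scale $(\ell,\delta)$, and

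$$Z[J]=\cos^2(\ell J_1/4)-\sin^2(\ell J_1/4)\,e^{-i\delta\ell J_2}.$$

For $u=1-\cos(x_1/2)$ and $v=1-e^{ix_2/2}$, we find

$$Z(u^2)\le\ell^4,\qquad Z(|v|^2)=0,\qquad |Z(uv)|=\sin^2(\ell/8)\,|1-e^{-i\delta\ell/2}|\ge c\,\delta\ell^3 .$$

Each of the corresponding classical expectations differs from these by at most $4\Delta$. The classical Cauchy–Schwarz inequality then requires

$$c\,\delta\ell^3\le4\Delta+\sqrt{4\Delta(\ell^4+4\Delta)} .$$

For $\delta\ge\ell$, this implies $\Delta\ge c\,\delta\ell^3$.

### 4.2 A large spin

For spin $s$, take $A_1=\ell S_x/\sqrt s$ and $A_2=\ell S_y/\sqrt s$. This process has scale $(\ell,s^{-1/2})$.

Identify $|s,s-m\rangle$ with the oscillator state $|m\rangle$. The matrix elements of $S_x/\sqrt s$ and $S_y/\sqrt s$ are then bounded by, and converge to, those of a canonical pair $q,p$. For this pair,

$$\tfrac14\{q,\{q,p^2\}\}=\mathcal D^2-\tfrac14,\qquad \mathcal D=\tfrac12(qp+pq).$$

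The dilation generator $\mathcal D$ has $0$ in its spectrum, and finite combinations of the $|m\rangle$ form a core for it. Fix such a combination $\psi$, normalised, with $\|\mathcal D\psi\|^2\le\frac18$.

A product of $k$ of the operators $S_x/\sqrt s$ and $S_y/\sqrt s$, applied to $\psi$, has norm at most $C^k\sqrt{k!}$ uniformly in $s$. We can therefore expand in $\ell$ uniformly in $s$. For $f=\sin^2(x_1/4)\sin^2(x_2/4)$ this gives

$$Z(f)=\frac{\ell^4}{256}\Big(\|\mathcal D\psi\|^2-\frac14+o(1)\Big)+O(\ell^6),$$

where $o(1)$ refers to $s\to\infty$.

Since $f\ge0$ and $\sum|c_J|=1$, it follows that $\Delta\ge c\,\ell^4$ for all large $s$. By increasing $s$, we can satisfy (2.1) for any $\delta>0$. Combining the two examples gives the following.

**Theorem 3.** *For all small $\ell$ and all $0<\delta\le1$, there are a two-time process of scale $(\ell,\delta)$ and a state for which every classical process has $\Delta\ge c(\ell^4+\delta\ell^3)$.*

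Theorem 1 thus gives the exact order of the worst-case error.

### 4.3 Interacting spins

Consider $N$ spins on a subset of $\mathbf Z^d$, with bounded interactions of finite range. Let $A=N^{-1}\sum_xa_x$, where the $a_x$ are uniformly bounded local observables. The constants below depend on these data and on $t_f$, but not on $N$ or the state.

By the Lieb–Robinson bound [21], for $t\le t_f$ each $a_x(t)$ is a sum over $k\ge0$ of terms supported within distance $k$ of $x$, with norms at most $Ce^{-k}$.

A nested commutator of such terms vanishes unless each support meets the union of the earlier ones. For given radii, the number of contributing choices of sites is at most $N$ times a polynomial in the radii. A nested commutator of $m\le5$ operators $A(t)$ therefore has norm at most $CN^{1-m}$. Thus (2.1) holds with $\ell^2=C/N$ and $\delta=N^{-1/2}$.

Each commutator with the Hamiltonian enlarges the support of a local term by a bounded number of sites. Hence $\|\partial_t^mA\|\le C^{m+1}m!$, and Theorem 2 applies with $n\sim\log N$.

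In every state, including macroscopic superpositions, and for $\|J\|_1\le1$, we obtain

$$|Z^{cl}[J]-Z[J]|\le\begin{cases}CN^{-2}&\text{for a fixed number of times},\\[2pt] CN^{-2}(\log N)^{C}&\text{for all times in }[0,t_f]\text{ at once}.\end{cases} \tag{4.1}$$

The power $N^{-2}$ cannot be improved. Spins precessing in a uniform field, observed a quarter of a period apart, realise Section 4.2 with $s=N/2$ and $\ell^2=2/N$. For the same system, Proposition 1 shows that every linear construction has an error of at least order $N^{-1}$ in some state.

## 5. Concluding remarks

Two errors should be distinguished in the classical limit. The probabilities of coarse-grained histories differ from the quantum correlation functions at first order in the commutator, because they are the outcomes of a measurement. The correlation functions themselves differ from those of a classical process only at second order.

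The approximating process can always be given the real part of the quantum two-point function, with no dependence on a smearing scale. This relation was found in [1] as an approximation for Gaussian systems. By (3.2), it holds exactly for every process covered by Theorem 1. In particular, the classical and quantum means of all symmetric quadratic observables agree, which is the property needed in the discussion of backreaction in [1].

The result also describes the response to an external drive $I$. The functional $Z[I+J/2,I-J/2]$ is (1.3) for the driven operators $C_kA_kC_k^\dagger$, where $C_k=e^{iI_1A_1}\cdots e^{iI_{k-1}A_{k-1}}$. Theorem 1 applies for each drive under which these operators satisfy (2.1).

There are three limitations:

- The classical process is obtained as the solution of a convex problem determined by $Z[J]$, and we have no closed formula for it. Proposition 1 shows that no formula linear in the state can exist.
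- We have treated bounded observables only, and the estimate is useful only while their commutators remain small.
- We do not know whether the logarithm in continuous time can be removed.
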